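# A short proof of the ∂̄-homotopy formula on $a_q$ domains, with $C^2$ boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong and Shi constructed a homotopy formula for $\bar\partial$ on $a_q$ domains that gains half a derivative on the Hölder–Zygmund space $\Lambda^s$ when the boundary is of class $\Lambda^{s+3}$. We give a short proof, including all local estimates. It works for every $s>0$ when the boundary is only $C^2$.

## 1. Introduction

Let $X$ be a complex manifold of dimension $n\ge2$ and $V$ a holomorphic vector bundle on $X$. Let $M=\{\rho<0\}\Subset X$, where $\rho\in C^2$ and $d\rho\ne0$ on $bM$. We do not require $M$ to be connected. It is an *$a_q$ domain* if at each boundary point the Levi form has at least $n-q$ positive eigenvalues (a *convex* point) or at least $q+1$ negative eigenvalues (a *concave* point).

Write $\Lambda^s_p$ for the $V$-valued $(0,p)$-forms on $\overline M$ of Hölder–Zygmund class $\Lambda^s$, with norm $|\cdot|_s$. Put
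$$C^\infty_p=\bigcap_{s>0}\Lambda_p^s,\qquad \mathcal D=\bigcup_{s>0}\{f\in\Lambda^s_q:\bar\partial f\in\Lambda^s_{q+1}\}.$$
An operator has *gain $a$* if it is a single linear map, independent of $s$, that is bounded from $\Lambda^s$ to $\Lambda^{s+a}$ whenever $s>0$ and $s+a>0$.

**Theorem 1.** *Let $1\le q\le n-1$, and let $M$ be an $a_q$ domain with $C^2$ boundary. There are operators $P_q,P_{q+1},H_q$ such that*
$$f=\bar\partial P_qf+P_{q+1}\bar\partial f+H_qf\qquad(f\in\mathcal D)\tag{1}$$
*and the following hold.*

*(a) For $p=q,q+1$, the operator $P_p$ takes $(0,p)$-forms to $(0,p-1)$-forms and has gain $1/2$. In particular it preserves smoothness up to the boundary.*

*(b) $H_q$ has gain $0$ and is a projection onto a finite-dimensional space $\mathcal H\subset C_q^\infty$ of $\bar\partial$-closed forms.*

*(c) No nonzero element of $\mathcal H$ equals $\bar\partial u$ with $u\in L^2_{\rm loc}(M,V)$.*

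### Previous results

The best previous result I know of is [GS2, Theorem 1.1]. It gives this decomposition for $1\le q\le n-2$, $bM\in\Lambda^{r_0+3}$ and $0<s\le r_0$, and is contained in Theorem 1. Its proof imports local formulas, their estimates, and a regularity theorem for $\bar\partial$-closed forms from [G2, GS1]. It then adapts a construction of Polyakov [Po] and modifies the resulting operators several times. The modifications use local formulas in degree $q+1$ at convex points and in degree $q-1$ at concave points.

The earlier homotopy formula in [GS1] assumes both $a_q$ and $a_{q+1}$, and also needs extra smoothness at concave points. For strongly pseudoconvex domains in $\mathbb C^n$, a $C^2$ boundary was known to suffice [G1, SY, Y].

### What is new

* **The global step is one explicit formula**, namely (7). It uses a parametrix in degree $q$ only and does not distinguish convex from concave points. Section 2 replaces Sections 4–6 of [GS2].
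* **The imported results are not needed.** Section 3 builds the parametrix from one Leray map per chart and one integral estimate, with no boundary integrals or intersections of domains. Section 4 proves (c) directly.
* **No boundary regularity has to be tracked.** We mollify the Leray map at the scale $|\zeta-z|$. This destroys its partial holomorphy, but the resulting error is compact.

If $H^{0,q}_{\bar\partial}(M,V)=0$, then (c) gives $H_q=0$. So Theorem 1 also answers affirmatively the question in [GS1, Problem 1.4], whether such a homotopy formula exists on $a_q$ domains with $C^2$ boundary. As in [GS2], the domain is fixed; we do not claim that the operator norms are stable under perturbation of $M$.

Several ingredients are borrowed. Riesz theory is used to remove compact errors in [Po, Y]; see also [LL]. The unmollified Leray maps and Grauert's bump method are as in [HL]. Extension operators and their commutators with $\bar\partial$ come from [LR, Pe, G1, SY], and our extension operator is a variant of Rychkov's [R].

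### Standard facts

Besides the theorems of Dolbeault and Runge, we use the following. For a function $\psi$ on $\mathbb R^{2n}$ put $\psi_t=t^{-2n}\psi(\cdot/t)$.

**(A) Riesz theory** [K, Ch. 3]. Let $K$ be a compact operator on a Banach space $Y$, and let $A=I-K$. The spaces $\ker A^m$ are finite-dimensional and stabilize. If $\ker A^m=\ker A^{m+1}$, then $Y=\ker A^m\oplus A^mY$, the second summand is closed, and $A$ is an automorphism of it.

**(B) Zygmund spaces** [T, Ch. 1]. On a Lipschitz domain, $\Lambda^s$ is the space of restrictions of $\Lambda^s(\mathbb R^{2n})=B^s_{\infty,\infty}$. If $\psi$ is a Schwartz function all of whose moments vanish, then $\|\psi_t*f\|_\infty\lesssim t^s|f|_s$. Conversely, if $\|\nabla^ku_j\|_\infty\le c\,2^{j(k-s)}$ for $j\geq0$ and $0\le k\le s+1$, then $|\sum u_j|_s\lesssim c$.

**(C)** There is a Schwartz function on $\mathbb R$, supported in $[1,\infty)$, with integral $1$ and all higher moments zero [R, §4].

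**(D) Koppelman's formulas** [CS, §11.1]. For $z,\zeta\in\mathbb C^n$ put $\eta=\zeta-z$. Identify a $\mathbb C^n$-valued map $w(z,\zeta)$ with the form $\sum w_jd\zeta_j$. Put $\Phi=w\cdot\eta=\sum w_j\eta_j$, $b=\bar\eta$ and $c_n=(2\pi i)^{-n}$. With $\bar\partial$ acting in both variables, set
$$B=c_n\frac{b\wedge(\bar\partial b)^{n-1}}{|\eta|^{2n}},\qquad L=c_n\frac{w\wedge(\bar\partial w)^{n-1}}{\Phi^n},$$
$$\Gamma=c_n\,b\wedge w\wedge\sum_{j=1}^{n-1}\frac{(\bar\partial b)^{n-1-j}\wedge(\bar\partial w)^{j-1}}{|\eta|^{2(n-j)}\Phi^j}.$$
For a kernel $F$ write $[F]g(z)=\int_\zeta F(z,\zeta)\wedge g(\zeta)$. The operator $[B]$ is convolution with first derivatives of the Newton kernel. On compactly supported forms it locally gains one derivative, and in the sense of distributions
$$g=\bar\partial[B]g+[B]\bar\partial g.\tag{2}$$
Where $w$ is smooth and $\Phi\neq0$, one has $\bar\partial\Gamma=B-L$. If this is the case near $\{z\}\times\operatorname{supp}g$ and $g\in C_c^\infty$, Stokes' theorem gives, near $z$,
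$$[B]g=[L]g+\bar\partial[\Gamma]g-[\Gamma]\bar\partial g.\tag{3}$$

## 2. From a parametrix to the homotopy formula

The following proposition is proved in Section 3.

**Proposition 2.** *There are operators $T$, acting in degrees $q$ and $q+1$, and $K$, acting in degree $q$, such that*
$$f=\bar\partial Tf+T\bar\partial f+Kf\qquad(f\in\mathcal D)\tag{4}$$
*and the following hold.*

*(i) $T$ has gain $1/2$, and $\bar\partial K$ has gain $-1/2$.*

*(ii) For each $\varepsilon>0$ we can write $K=K_\varepsilon+K'_\varepsilon$, where $K_\varepsilon$ has gain $0$ and $K'_\varepsilon$ has gain $1/2$. For each $s$, the norm of $K_\varepsilon$ on $\Lambda^s_q$ tends to $0$ as $\varepsilon\to0$.*

We deduce (1), (a) and (b). From now on, a closed form means a $\bar\partial$-closed form.

**Step 1: the Riesz decomposition.** By (ii), $K$ is compact on every $\Lambda^s_q$. Put $A=I-K$.

If $f\in\Lambda_q^s$ and $Af\in C^\infty_q$, then $f\in C^\infty_q$. Indeed, choose $\varepsilon$ so that $K_\varepsilon$ has norm less than $1$ on both $\Lambda^s_q$ and $\Lambda_q^{s+1/2}$. Then $f=\sum_{j\ge0} K_\varepsilon^j(Af+K'_\varepsilon f)\in\Lambda_q^{s+1/2}$, and we iterate.

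Hence the spaces $\ker A^m$ lie in $C^\infty_q$ and do not depend on $s$. Let $N=\ker A^m$ be the largest one. Let $\Pi$ be the projection onto $N$ along $A^m\Lambda_q^s$, and put
$$G=(A+\Pi)^{-1}.$$
The inverse exists by (A), since $A$ is nilpotent on $N$. By uniqueness of the decomposition, $\Pi$ and $G$ do not depend on $s$. They have gain $0$ and commute with $K$.

By (4), $K$ preserves the Banach subspace of closed forms in $\Lambda^s_q$. Applying (A) to this subspace shows that $\Pi$ and $G$ preserve closed forms.

**Step 2: closed forms.** Let $\mathcal H$ be a complement of $N\cap\bar\partial C^\infty_{q-1}$ in $N\cap\ker\bar\partial$. Choose linear maps $\sigma:N\to C^\infty_{q-1}$ and $\pi:N\to\mathcal H$ with $y=\bar\partial\sigma y+\pi y$ for every closed $y\in N$. Put
$$S=(T+\sigma\Pi)G,\qquad H=\pi\Pi G.$$
Then $S$ has gain $1/2$. If $g$ is closed, (4) gives $g=AGg+\Pi Gg=\bar\partial TGg+\Pi Gg$. Therefore
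$$(I-\bar\partial S-H)g=0\qquad\text{for closed }g.\tag{5}$$

**Step 3: a right inverse for $\bar\partial$ on $\bar\partial\mathcal D$.** For $f\in\mathcal D$, (4) gives
$$f=G\bar\partial Tf+GT\bar\partial f+G\Pi f.$$
Here $\bar\partial Tf=Af-T\bar\partial f$ is a closed form in some $\Lambda^s_q$. So the first term is closed, and the last lies in $N$. Thus $(I-\bar\partial GT)\bar\partial f\in\bar\partial N$.

Choose $y_i\in N$ such that the $\bar\partial y_i$ form a basis of $\bar\partial N$. Choose test forms $\alpha_i$, compactly supported in $M$, with $\langle\bar\partial y_i,\alpha_j\rangle=\delta_{ij}$. For an arbitrary $g\in\Lambda^s_{q+1}$ define
$$Rg=GTg+\sum_i\langle g-\bar\partial GTg,\alpha_i\rangle\,y_i .$$
Then $R$ has gain $1/2$, and
$$\bar\partial R\bar\partial f=\bar\partial f\qquad(f\in\mathcal D).\tag{6}$$

**Step 4: the formula.** By (6), $K(f-R\bar\partial f)$ is closed. Hence (5) gives
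$$Kf=\bar\partial SKf+HKf+(I-\bar\partial S-H)KR\,\bar\partial f.$$
Inserting this in (4) proves (1) with
$$\boxed{P_q=T+SK,\qquad P_{q+1}=T+(I-\bar\partial S-H)KR,\qquad H_q=HK.}\tag{7}$$

The only term of $P_q$ or $P_{q+1}$ that does not obviously have gain $1/2$ is
$$\bar\partial SKR=(\bar\partial TK)GR+\bar\partial\sigma\Pi GKR.$$
The second summand is bounded, of finite rank, and has smooth values. For the first, let $u\in\Lambda_q^{s+1/2}$ with $s>0$. By (i), $Ku\in\mathcal D$. So (4) and (i) give
$$\bar\partial TKu=AKu-T(\bar\partial Ku),\qquad |\bar\partial TKu|_{s+1/2}\lesssim|u|_{s+1/2}.$$
Since $GR$ has gain $1/2$, this proves (a).

Finally, $H_q$ takes values in $\mathcal H$. For $f\in\mathcal H$, (1) gives $f-H_qf=\bar\partial P_qf\in\mathcal H\cap\bar\partial C^\infty_{q-1}=0$. This proves (b). ∎

## 3. Construction of the parametrix

### 3.1. A mollified Leray map

The convex points and the concave points form disjoint compact sets. Replace $\rho$ by $\rho e^{c\rho}$, where the smooth function $c$ is a large positive constant near the first set and a large negative constant near the second. The full complex Hessian of $\rho$ then has at least $\nu=n-q+1$ positive eigenvalues at convex points, and at least $\nu=q+2$ negative eigenvalues at concave points.

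Fix a boundary point and trivialize $V$ near it. *If the point is convex, take upper signs and $\xi=\zeta$. If it is concave, take lower signs and $\xi=z$.* Choose holomorphic coordinates centered at the point such that the quadratic Taylor term $Q$ of $\rho$ satisfies
$$\pm Q(\eta)=\operatorname{Re}\sum c_{jk}\eta_j\eta_k+\sum e_j|\eta_j|^2,\qquad e_1=\dots=e_\nu=1.$$
Let $a=(\partial\rho/\partial z_j)_{j=1}^n$, a $C^1$ map, and define
$$w^0=a(\xi)+\lambda(\eta),\qquad \lambda_j(\eta)=\tfrac12(1-e_j)\bar\eta_j-\tfrac12\sum_k c_{jk}\eta_k .$$
Then $2\operatorname{Re}\lambda(\eta)\cdot\eta=|\eta|^2\mp Q(\eta)$. Taylor's formula at $\xi$ gives
$$2\operatorname{Re}a(\xi)\cdot\eta=\rho(\zeta)-\rho(z)\pm Q(\eta)+o(|\eta|^2)\qquad(z,\zeta\to0).$$
So on a small ball about $0$,
$$2\operatorname{Re}w^0\cdot\eta\ge\rho(\zeta)-\rho(z)+\tfrac34|\eta|^2.\tag{8}$$

The map $\lambda$ is holomorphic in $\eta_1,\dots,\eta_\nu$. Thus $\bar\partial w^0$ involves only $q-1$ of the $d\bar z_j$ in the convex case, and only $n-q-2$ of the $d\bar\zeta_j$ in the concave case. Hence, whatever the $C^1$ map $a$ is,
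$$\text{each term of }(\bar\partial w^0)^{n-1}\text{ has }d\bar z\text{-degree }\begin{cases}\le q-1&\text{(convex case)},\\ \ge q+1&\text{(concave case)}.\end{cases}\tag{9}$$

Let $\mu$ be an even mollifier supported in the unit ball. For $\eta\ne0$ define the smooth map
$$w(z,\zeta)=(\mu_{|\eta|}*a)(\xi)+\lambda(\eta).$$
Let $\kappa$ be the modulus of continuity of $\nabla a$ near $0$. Then
$$\begin{aligned}|\nabla^k(w-w^0)|&\lesssim\kappa(|\eta|)\,|\eta|^{1-k}&&(k=0,1),\\ |\nabla^kw|&\lesssim\kappa(|\eta|)\,|\eta|^{1-k}&&(k\ge2).\end{aligned}\tag{10}$$
To check this at a given point, split $a$ into its affine Taylor polynomial at $\xi$ and a remainder. Mollification reproduces the polynomial. The remainder is $O(t\kappa(t))$ on the ball of radius $t=|\eta|$ about $\xi$, while the $k$-th derivatives of $\mu_t(\xi-\cdot)$ in $(\xi,t)$ have $L^1$ norm $O(t^{-k})$. The chain rule now gives (10).

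Form $\Phi,L,\Gamma$ from this $w$. Let $U'\subset U$ be the balls about $0$ of radii $r$ and $12r$, with $r$ small. By (8) and (10), on $W=(U\cap M)\times(U\setminus\overline M)$ we have
$$|\rho(z)|+\rho(\zeta)+|\eta|^2+|\operatorname{Im}a(z)\cdot\eta|\lesssim|\Phi|\lesssim|\eta|.\tag{11}$$
For the last term on the left we used $\Phi=a(z)\cdot\eta+O(|\eta|^2)$.

### 3.2. An extension operator

Take real orthonormal coordinates $x=(x',x_{2n})$, with the last axis along the outer normal at $0$. For small $r$ we have $M\cap U=\omega\cap U$, where
$$\omega=\{h<0\},\qquad h(x)=x_{2n}-\gamma(x'),$$
and $\gamma:\mathbb R^{2n-1}\to\mathbb R$ is $\frac12$-Lipschitz with $\gamma(0)=0$. On $U$ we have $|h|\approx|\rho|$ and $\partial\rho/\partial x_{2n}\gtrsim1$. The convex set $\mathcal C=\{y:y_{2n}\ge|y'|+2\}$ satisfies
$$h(x-ty)\le h(x)-t\max(2,|y|/3)\qquad(y\in\mathcal C,\ t>0).\tag{12}$$

Take a tensor product of copies of the function in (C), with respect to a basis of vectors in $\mathcal C$, and normalize it. This gives a Schwartz function $\varphi$ supported in $\mathcal C$, with integral $1$ and all higher moments zero. Put $t_j=2^{-j}r$. For a form $f$ on $\omega$, define coefficientwise
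$$f_0=\varphi_{t_0}*f,\qquad f_j=(\varphi_{t_j}-\varphi_{t_{j-1}})*f\quad(j\ge1).$$
The value $f_j(x)$ involves only the values of $f$ on $x-t_j\mathcal C$. If $h(x)<t_j$, this set lies in $\{h<-t_j\}$ by (12). So $f_j$ is defined on $\{h<t_j\}$, and there (B) gives
$$|\nabla^kf_j|\lesssim t_j^{s-k}|f|_s\qquad(k\ge0).\tag{13}$$

Choose smooth functions $\theta_j$, equal to $1$ on $\{h\le t_j/4\}$ and supported in $\{h<t_j\}$, with $|\nabla^k\theta_j|\lesssim t_j^{-k}$. Define
$$Ef=\sum_j\theta_jf_j,\qquad C_jf=\bar\partial\theta_j\wedge f_j,\qquad Cf=\sum_jC_jf.$$
On $\omega$ the first sum telescopes to $f$. By (13) and (B), $|Ef|_s\lesssim|f|_s$. Since $C_jf$ is supported in $\{t_j/4\le h<t_j\}$, the form $Cf$ vanishes on $\overline\omega$, and
$$|Cf|\lesssim h^{s-1}|f|_s\quad\text{on }\{h>0\}.\tag{14}$$

Suppose now that $f$ is supported in $U'$. If $\theta_jf_j(x)\neq0$, then $x=x_0+t_jy$ with $x_0\in U'$ and $y\in\mathcal C$. By (12), $|x-x_0|\le3(h(x)-h(x_0))\le9r$. So all terms are supported in $\{|x|\le10r\}\Subset U$, and both series converge in $L^1$. Convolution commutes with $\bar\partial$, so for $f\in\mathcal D$ supported in $U'$,
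$$\bar\partial Ef=E\bar\partial f+Cf,\qquad\bar\partial C_jf=-C_j\bar\partial f.\tag{15}$$

The same construction proves the Hardy–Littlewood lemma in the form we need.

**Lemma 3.** *Let $\ell>0$ and let $k>\ell$ be an integer. If $u\in C^\infty(\omega)$ and $|\nabla^iu|\le|h|^{\ell-k}$ for $0\le i\le k$, then $|u|_\ell\lesssim1$.*

*Proof.* Let $h(x)<t_j$. On the convex set $x-t_j\mathcal C$ we have $|\nabla^ku|\le t_j^{\ell-k}$. So for $y\in\mathcal C$, the function $u(x-t_jy)$ differs from a polynomial in $y$ by $O(t_j^\ell|y|^k)$. The vanishing moments give $|\nabla^iu_j(x)|\lesssim t_j^{\ell-i}$ for all $i\geq0$ and $j\ge1$. For $j=0$ this follows from the bound on $u$ itself. Now apply (B) to $Eu$, which equals $u$ on $\omega$. ∎

### 3.3. The local formula and its estimates

Let $L_q$ be the part of $L$ of $d\bar z$-degree $q$. It is the only part that acts on $(0,q+1)$-forms. On forms supported in $U'$, define
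$$T_U=[B]E+[\Gamma]C,\qquad K_U=[L_q]C.$$
Let $f\in\mathcal D$ be supported in $U'$. By (2) and (15), on $U\cap M$,
$$f=\bar\partial[B]Ef+[B]E\bar\partial f+[B]Cf.$$
Apply (3) to each $C_jf$ and sum. This is allowed because the kernels are bounded on $W$ as long as $z$ stays in a compact subset of $U\cap M$. By (15) we get $[B]Cf=K_Uf+\bar\partial[\Gamma]Cf+[\Gamma]C\bar\partial f$. Therefore
$$f=\bar\partial T_Uf+T_U\bar\partial f+K_Uf\qquad\text{on }U\cap M.\tag{16}$$

For a kernel $F$ and a weight $m\ge0$ on $W$, write $F=O^*(m)$ if
$$|\nabla_z^kF|\lesssim_k m\,|\Phi|^{-k}\qquad\text{for every }k\geq0.$$
Such bounds multiply under products.

**Lemma 4.** *Let $\chi'\in C_c^\infty(U)$, and let $F=O^*(|\Phi|^{-\alpha}|\eta|^{-\beta})$ with $0\le\beta<2n-2$. Then $\chi'[F]C$ has gain $n-\alpha-\beta/2$ on forms supported in $U'$. For each $s$, its norm is bounded linearly by finitely many of the constants in the hypothesis on $F$.*

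*Proof.* Let $|f|_s\le1$ and $\ell=s+n-\alpha-\beta/2>0$. Fix an integer $k>\ell$. Then $\alpha+k>s+1$.

For fixed $z$, replace $\zeta$ by the variables
$$y_1=\rho(\zeta),\qquad y_2=\operatorname{Im}a(z)\cdot\eta,\qquad t\in\mathbb R^{2n-2},$$
where $t$ is the orthogonal projection of $\eta$ onto the complex tangent space of $bM$ at $0$. For small $r$, the differential of this map is uniformly close to a fixed invertible matrix. So the map is bi-Lipschitz on $U$, uniformly in $z$.

Put $\delta=|h(z)|$. By (11) and (14), the derivatives of $\chi'[F]Cf$ of order at most $k$ are bounded at $z$ by a constant times
$$\int_{\mathbb R^{2n-2}}\int_{\mathbb R}\int_0^\infty\frac{y_1^{s-1}\,dy_1\,dy_2\,dt}{(\delta+y_1+|y_2|+|t|^2)^{\alpha+k}\,|t|^\beta}
\approx\int_{\mathbb R^{2n-2}}\frac{(\delta+|t|^2)^{s+1-\alpha-k}}{|t|^{\beta}}\,dt\approx\delta^{\ell-k}.$$
Both steps follow by scaling. The last integral converges because $\beta<2n-2$ and $k>\ell$. Now apply Lemma 3. ∎

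By (10) and (11), $w$ and $\nabla w$ are $O^*(1)$, $\nabla^2w=O^*(|\eta|^{-1})$, and $\Phi^{-1}=O^*(|\Phi|^{-1})$. Also $|\eta|^{-2}=O^*(|\eta|^{-2})$, and both $b$ and $\bar\partial_z\Phi=\sum\eta_j\bar\partial_zw_j$ are $O^*(|\eta|)$.

The part of $(\bar\partial w)^{n-1}$ of $d\bar z$-degree $q$ is $O^*(\kappa(|\eta|))$. Indeed, its coefficients are polynomials in $\nabla w$ that vanish at $\nabla w^0$ by (9), so they are $O(\kappa(|\eta|))$ by (10). Each term of any of their derivatives contains a factor $\nabla^iw$ with $i\ge2$, to which (10) applies again.

Using $|\eta|^2\lesssim|\Phi|$, we obtain
$$\Gamma=O^*(|\Phi|^{-1}|\eta|^{3-2n}),\qquad L_q=O^*(\kappa(|\eta|)|\Phi|^{-n}),\qquad\bar\partial_zL_q=O^*(|\Phi|^{-n}|\eta|^{-1}).$$
By Lemma 4, the operators $\chi'T_U$, $\chi'K_U$ and $\chi'\bar\partial K_U$ have gains $\frac12$, $0$ and $-\frac12$, respectively.

Let $\psi$ be a smooth function supported in the unit ball and equal to $1$ near $0$. Then
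$$\psi(\eta/\varepsilon)L_q=O^*(\kappa(\varepsilon)|\Phi|^{-n}),$$
with constants independent of $\varepsilon$. The rest of $L_q$ is supported where $|\Phi|\gtrsim\varepsilon^2$, so it is $O^*(|\Phi|^{1/2-n})$ with constants depending on $\varepsilon$. Since $\kappa(\varepsilon)\to0$, Lemma 4 shows that $\chi'K_U$ splits as in Proposition 2(ii).

### 3.4. Proof of Proposition 2

About an interior point, take coordinate balls $U'\subset U\Subset M$, again of radii $r$ and $12r$, over which $V$ is trivial. By (2), formula (16) holds there with $T_U=[B]$ and $K_U=0$.

Cover $\overline M$ by finitely many balls $U'_1,\dots,U'_J$ of the two kinds. Choose $0\le\chi_i\in C_c^\infty(U_i')$ with $\sum\chi_i=1$ near $\overline M$. Choose $\chi'_i\in C_c^\infty(U_i)$ equal to $1$ on the doubled ball $2U_i'$. Apply (16) to $\chi_if$, multiply by $\chi_i'$, and sum. This gives (4) with
$$Tf=\sum_i\chi_i'T_{U_i}(\chi_if),$$
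$$Kf=\sum_i\Big(\chi_i'K_{U_i}(\chi_if)+\chi_i'T_{U_i}(\bar\partial\chi_i\wedge f)-\bar\partial\chi_i'\wedge T_{U_i}(\chi_if)\Big).$$
The last two terms in $K$ have gain $1/2$, so their $\bar\partial$ has gain $-1/2$. Together with Section 3.3, this proves (i) and (ii). ∎

## 4. Proof of Theorem 1(c)

Let $D$ be any $a_q$ domain with $C^2$ boundary. Call a $(0,q)$-form *exact on $\overline D$* if it equals $\bar\partial u$ with $u$ smooth on $\overline D$. Apply Section 2 to $D$. By (1) and the choice of $\mathcal H$, a smooth closed form is exact on $\overline D$ if and only if the projection $H_q$ for $D$ annihilates it. In particular,
$$\text{a }C^\infty(\overline D)\text{-limit of exact forms is exact.}\tag{17}$$

Return to $M$, and let $f\in\mathcal H$ equal $\bar\partial u$ with $u\in L^2_{\rm loc}(M,V)$. Dolbeault cohomology is the same for currents and for smooth forms, so we may take $u$ smooth in the open set $M$. For small $\tau>0$ put
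$$\rho_j=\rho+\tau\sum_{i>j}\chi_i,\qquad D_j=\{\rho_j<0\}\qquad(0\le j\le J).$$
These are increasing $a_q$ domains, with $D_0\Subset M$ and $D_J=M$. The form $f$ is exact on $\overline{D_0}$. We show that exactness passes from $\overline{D_{j-1}}$ to $\overline{D_j}$. It follows that $f\in\mathcal H\cap\bar\partial C^\infty_{q-1}=0$.

If $U_j$ is an interior ball, then $D_j=D_{j-1}$ for small $\tau$. So let $U_j$ be a boundary ball, and write $D,U,U',\chi'$ for $D_j,U_j,U_j',\chi_j'$.

**Reduction.** Extend a primitive of $f$ smoothly from $\overline{D_{j-1}}$, and subtract its $\bar\partial$ from $f$. What remains is a smooth closed form $g$ on $\overline D$, supported in $\operatorname{supp}\chi_j\cap\{\rho_j\ge-\tau\}$. We must show that $g$ is exact.

Extend $g$ to a smooth form compactly supported in $U'\cap\{\rho_j>-2\tau\}$. By (17), it suffices to treat the small translates of $g$ in the positive $x_{2n}$-direction. We may therefore also assume that $\operatorname{supp}\bar\partial g\subset\{\rho_j>0\}$.

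**A local primitive.** Put $Y_1=\overline D\cap\operatorname{supp}\chi'$ and $Y_2=\overline D\cap\operatorname{supp}\bar\partial\chi'$. Take now $w=a(\xi)+\lambda(\eta)$, with $a=(\partial\rho_j/\partial z_k)_k$. For small $\tau$, (8) and Taylor's formula for $\rho_j-\rho$ give
$$2\operatorname{Re}\Phi\ge\rho_j(\zeta)-\rho_j(z)+\tfrac12|\eta|^2.$$
Thus $\operatorname{Re}\Phi>0$ on $Y_1\times\operatorname{supp}\bar\partial g$. If $\tau<r^2/4$, the same holds on $Y_2\times\operatorname{supp}g$, where $|\eta|\ge r$. Both sets are compact, so we can replace $a$ by a uniformly close smooth map and keep this positivity. The degree count (9) holds for the resulting $w$.

Form $L$ and $\Gamma$ from this $w$, and put $v=[B]g+[\Gamma]\bar\partial g$. By (9), $[L]\bar\partial g=0$. So (2) and (3) give
$$g=\bar\partial v\ \text{ near }Y_1,\qquad v=[L]g+\bar\partial[\Gamma]g\ \text{ near }Y_2.$$
Hence, on $\overline D$,
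$$g=\chi'g=\bar\partial\big(\chi'v+\bar\partial\chi'\wedge[\Gamma]g\big)-\bar\partial\chi'\wedge[L]g.$$

**The last term.** The form $[L]g$ has degree $q-1$. In the concave case it vanishes by (9), and we are done.

In the convex case, Runge's theorem gives polynomials $p_k(t)$ converging to $t^{-n}$ locally uniformly on $\{\operatorname{Re}t>0\}$. The forms
$$v_k=\big[c_n\,p_k(\Phi)\,w\wedge(\bar\partial w)^{n-1}\big]g$$
are smooth on $U$ and converge to $[L]g$ in $C^\infty$ near $Y_2$. Since $n-\nu=q-1$, each $v_k$ is a multiple of $d\bar z_{\nu+1}\wedge\dots\wedge d\bar z_n$, with a coefficient holomorphic in $z_1,\dots,z_\nu$. So $\bar\partial v_k=0$, and
$$\bar\partial\chi'\wedge[L]g=\lim_k\bar\partial(\chi'v_k)$$
is exact on $\overline D$ by (17). This completes the proof of Theorem 1. ∎
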